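\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathrm x}
\newcommand{\y}{\mathrm y}
\newcommand{\En}{\mathfrak E}
\newcommand{\T}{\mathcal T}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Limit shapes of restricted Mallows permutations]{Uniqueness and non-uniqueness of limit shapes for restricted Mallows permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variational problem of Gorin and Kenyon for Mallows permutations with $q=e^{-r/N}$ restricted to a rectilinear domain. We show that every maximizer has a positive, piecewise explicit density, as they conjectured. The maximizer is unique in every domain when $|r|\le 8$, and the constant $8$ is optimal. For convex domains, which describe the six-vertex model with rare corners, uniqueness holds on at least one of the half-lines $r>0$, $r<0$. It can fail on the other: we exhibit a convex domain with no deterministic limit shape.
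\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Mallows measure \cite{Mallows} gives a permutation $\sigma$ of $N$ letters the weight $q^{\inv(\sigma)}$. For $q=e^{-r/N}$ the graph of $\sigma$ has a deterministic limit shape for every real $r$; see Starr \cite{Starr} and Starr and Walters \cite{SW}. Gorin and Kenyon \cite{GK} confined the graph to a rectilinear domain. When the domain is horizontally and vertically convex, they identified the model with the $c\to0$ limit of the six-vertex model.

Limit shapes in \cite{GK} are maximizers of a functional $\En$ which need not be concave. The uniqueness theorem there, \cite[Theorem 3.15]{GK}, is perturbative and conditional. Given the domain and constants $0<c<C$, it provides an unspecified $r_0>0$ such that, for $|r|<r_0$, a smooth solution of the Euler--Lagrange equations with density between $c$ and $C$ is the unique maximizer. Uniqueness for general $r$ is left open. So is the positivity of the maximizing density \cite[Conjecture 3.12]{GK}, without which a maximizer is not known to be such a solution.

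In this paper we prove the positivity conjecture and give a formula for the maximizers, for all domains and all $r$ (Theorem \ref{Theorem_form}). We then prove uniqueness, with no hypothesis on the solution, in three situations (Theorem \ref{Theorem_unique}):
\begin{itemize}
\item for every domain when $|r|\le8$;
\item for every $r$ when the domain is drawn on a $k\times\ell$ grid with $\frac1k+\frac1\ell\ge\frac12$;
\item for convex domains and every $r>0$, if the south-west and north-east corners removed from the square can be separated by a vertical or horizontal line, and symmetrically for $r<0$.
\end{itemize}
Uniqueness also holds for generic parameters in any domain (Theorem \ref{Theorem_generic}). However, it does not always hold (Theorem \ref{Theorem_nonunique}). For each $|r|>8$ some domain has two limit shapes. There is also a convex domain, whose two removed corners overlap in just one row, where the symmetry is broken for all large $r$. Thus the uniqueness question of \cite{GK} has a negative answer in general, even for the six-vertex model. We do not obtain a complete list of the domains for which uniqueness holds at all $r$.

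Our starting point is an exact reduction of $\En$ to a function of the masses of the grid cells. For the unrestricted square cut into four parts, this is the four-square problem of \cite{SW}, and the idea that the parts interact only through their marginals comes from there. We prove the reduction by a relative entropy computation modeled on the sequential sampling of Mallows permutations \cite{Mallows,GO}. One step of the argument for convex domains is a continuous analogue of the product formula for $q$-rook placements on Ferrers boards \cite{GR}.

Two other works are close in spirit. Borga, Das, Mukherjee and Winkler \cite{BDMW} prove uniqueness at high temperature, and find a phase transition, for Gibbs permutations built from a non-uniform base measure. In their model the marginals of the sampled points are free, so that the variational problem is different. Limit shapes of Mallows permutations avoiding a pattern of length three are found in \cite{BDFKM}.

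\section{Problem setup}

\subsection{Restricted permutations and the permuton energy}
We follow the notation of \cite{GK}. Fix $0=\x_0<\dots<\x_k=1$, $0=\y_0<\dots<\y_\ell=1$, a $k\times\ell$ array $I$ of zeros and ones, and $r\in\mathbb R$. Put $a_u=\x_u-\x_{u-1}$ and $b_v=\y_v-\y_{v-1}$. The \emph{cell} $(u,v)$ is the rectangle $[\x_{u-1},\x_u]\times[\y_{v-1},\y_v]$. It lies in column $u$ and row $v$, and rows are counted from the bottom. The domain $\Omega$ is the union of the cells with $I_{uv}=1$.

A permuton is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Its height function is $h(x,y)=\mu([x,1]\times[0,y])$. The permuton energy of \cite{GK} is $\iint\bigl(h_{xy}\ln(-h_{xy})-rh_xh_y\bigr)\dd x\dd y$. In terms of the density $g=-h_{xy}$ it equals
\begin{equation}\label{eq_energy}
\En(g)=\frac r2-\iint g\ln g\dd x\dd y-r\int_{x<x',\,y>y'}g(x,y)g(x',y')\dd x\dd y\dd x'\dd y'.
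\end{equation}
The energy is $-\infty$ when there is no density. We maximize $\En$ over the permutons supported in $\Omega$.

For rational $\x,\y$, and $N$ a multiple of their denominators, let $\sigma$ be a Mallows permutation with $q=e^{-r/N}$, conditioned to have its rescaled graph in $\Omega$. Let $h_\sigma$ be the height function of the associated permuton. For convex $I$, this is the rescaled height function of the six-vertex model with rare corners \cite[Theorem 2.11]{GK}. The large deviation principle \cite[Theorem 3.7]{GK} gives:
\begin{equation}\label{eq_LD}
\text{the uniform distance from $h_\sigma$ to the set of maximizers tends to $0$ in probability.}
\end{equation}
We use \eqref{eq_LD} only to translate statements about maximizers into statements about $h_\sigma$.

Following \cite[Definition 3.14]{GK}, a permuton density $g$ supported in $\Omega$ is a \emph{smooth solution} of the Euler--Lagrange equations if it extends to a positive continuous function on each closed cell of $\Omega$, and
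\begin{equation}\label{eq_four_point}
\ln\frac{g(x_1,y_1)g(x_2,y_2)}{g(x_1,y_2)g(x_2,y_1)}=2r\int_{x_1}^{x_2}\!\!\int_{y_1}^{y_2}g\dd y\dd x
\end{equation}
whenever the four points are interior to cells of $\Omega$.

The problem is preserved by transposition and by rotation through $180^\circ$. The reflection $x\mapsto1-x$ changes the sign of $r$ and adds a constant to $\En$.

\subsection{Convex arrays}
We call $I$ \emph{convex} if the ones in each row and each column form a non-empty segment, and the cells of $\Omega$ are connected through their sides. Connectivity is not required in \cite{GK}, but without it the problem splits into independent problems for the components.

A zero of a convex array has type NW if it lies above the segment of its column and to the left of the segment of its row. The types NE, SW, SE are defined in the same way. The rays going up and left from a zero of type NW contain only zeros. By connectivity, so does the quadrant between them. Hence the zeros form four Young diagrams at the corners of the square, which we call the NW, NE, SW and SE \emph{diagrams}.

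\subsection{Tables}
A \emph{table} is a non-negative $k\times\ell$ array $B$ that vanishes wherever $I$ does. It is \emph{positive} if $B_{uv}>0$ whenever $I_{uv}=1$. Its \emph{margins} are its column and row sums. Let $\T$ be the polytope of tables with margins $(a_u)$, $(b_v)$. As in \cite{GK}, we always assume that the data is \emph{non-degenerate}, meaning that $\T$ contains a positive table. A \emph{move} is a real array that vanishes wherever $I$ does and has zero margins.

Write
$$
[t]=\frac{1-e^{-rt}}r,\qquad \ang t=\frac{e^{rt}-1}r=e^{rt}[t],\qquad L(t)=\int_0^t\ln[s]\dd s,
$$
with $[t]=\ang t=t$ when $r=0$. Note that $L''(t)=1/\ang t$ is positive and decreasing. Define
\begin{equation}\label{eq_F}
\inv(B)=\sum_{u<u',\,v>v'}B_{uv}B_{u'v'},\qquad F(B)=-\sum_{u,v}L(B_{uv})-r\,\inv(B).
\end{equation}

\begin{definition}
A table is \emph{critical} if it is positive and the derivative of $F$ at it vanishes along every move.
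\end{definition}

Explicitly, $-\partial F/\partial B_{uv}=\ln[B_{uv}]+rG_{uv}(B)$. Here $G_{uv}(B)$ is the sum of the entries strictly north-west or strictly south-east of $(u,v)$. For an array with margins $(a_u)$, $(b_v)$, inclusion--exclusion gives
\begin{equation}\label{eq_G}
G_{uv}(B)=\sum_{u'<u,\,v'>v}B_{u'v'}+\sum_{u'\le u,\,v'\ge v}B_{u'v'}+\sum_{u'>u}a_{u'}-\sum_{v'\ge v}b_{v'}.
\end{equation}
Showing the dependence on $r$, we have $F_r(tB)=tF_{rt}(B)-t\ln t\sum B_{uv}$. This scaling lets us use tables of any total mass.

\begin{remark}
Up to a constant, $F$ is the exponential rate of the $q$-deformed Fisher--Yates distribution on contingency tables, cf.\ \cite[Section 8.1]{DRS}. We will not use this fact.
\end{remark}

To each $B\in\T$ we attach a density $g_B$ in two steps. First, for $y\in[\y_{v-1},\y_v]$ and $0\le u\le k$, define $Q_u(y)$ and, for $u\ge1$, $p_u(y)$ by
\begin{equation}\label{eq_Q}
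\ang{Q_u(y)}=\frac{\ang{B_{1v}+\dots+B_{uv}}\,\ang{\y_v-y}}{\ang{b_v}},\qquad p_u=Q_{u-1}'-Q_u'.
\end{equation}
Second, for $x\in[\x_{u-1},\x_u]$, define $m(x,y)$ and $g_B$ by
\begin{equation}\label{eq_m}
\ang{m(x,y)}=\theta_u(y)\,\ang{\x_u-x},\qquad \theta_u(y)=\frac{\ang{\int_0^yp_u}}{\ang{a_u}},\qquad g_B=-m_{xy}.
\end{equation}

\section{Asymptotic theorems}

\subsection{Main results}

\begin{theorem}\label{Theorem_form}
For any non-degenerate data and any $r$, the maximizers of $\En$ are exactly the densities $g_B$, where $B$ maximizes $F$ on $\T$. Every such $B$ is critical. Every maximizer of $\En$ is a smooth solution, and in particular is bounded away from $0$ and $\infty$ on $\Omega$. For $r\ne0$, on each cell it has the form
\begin{equation}\label{eq_rational}
g(x,y)=\frac{A_0\,e^{r(x+y)}}{\bigl(A_1+A_2e^{rx}+A_3e^{ry}+A_4e^{r(x+y)}\bigr)^2},
\end{equation}
with constants depending on the cell.
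\end{theorem}

This proves \cite[Conjecture 3.12]{GK}. For smooth solutions in convex domains, the form \eqref{eq_rational} is \cite[Corollary 4.11]{GK}.

\begin{theorem}\label{Theorem_unique}
Take non-degenerate data, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $|r|\le8$.
\item[(b)] $\frac1k+\frac1\ell\ge\frac12$.
\item[(c)] $I$ is convex, $r>0$, and the SW and NE diagrams have no common column or have no common row.
\item[(c$'$)] $I$ is convex, $r<0$, and the NW and SE diagrams have no common column or have no common row.
\end{enumerate}
Then $\T$ contains exactly one critical table $B$, and $g_B$ is the unique maximizer of $\En$. If $I$ is convex, $g_B$ is also the only smooth solution. For rational $\x,\y$, the function $h_\sigma$ converges uniformly in probability to the height function of $g_B$.
\end{theorem}

\begin{remark}
Condition (b) covers all arrays of size $2\times\ell$, of size up to $3\times6$, and of size $4\times4$. These include every array for which a solution is plotted in \cite{GK}.

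A convex array with a full row or a full column satisfies the geometric conditions of both (c) and (c$'$). Every convex array satisfies at least one of the two. Indeed, suppose that the SW and NE diagrams both meet column $u$. Then the segment of the top row lies to the left of $u$, and that of the bottom row lies to the right of $u$. So column $u$ separates the NW and SE diagrams.
\end{remark}

\begin{theorem}\label{Theorem_generic}
For any fixed $I$, the maximizer of $\En$ is unique on an open subset of full Lebesgue measure in the space of non-degenerate parameters $(\x,\y,r)$.
\end{theorem}

\begin{theorem}\label{Theorem_nonunique}
\leavevmode
\begin{enumerate}
\item For each $r$ with $|r|>8$ there is non-degenerate rational data for which $\En$ has exactly two maximizers, and $h_\sigma$ converges in distribution to a uniform choice between them. For $|r|>10\ln6$ one can take $k=\ell=5$.
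\item Let $k=10$, $\ell=15$, let $I_{uv}=1$ if and only if $10\le u+v\le17$, and let
\begin{align*}
(a_u)&=\tfrac1{32}(7,2,2,2,3,3,2,2,2,7),\\
(b_v)&=\tfrac1{32}(2,2,1,2,2,2,1,8,1,2,2,2,1,2,2).
\end{align*}
This data is non-degenerate, $I$ is convex, and its SW and NE diagrams share exactly one row. For every $r\ge725$ the energy $\En$ has at least two maximizers, and $h_\sigma$ has no deterministic limit.
\end{enumerate}
\end{theorem}

So the constant in (a) cannot be increased, and (c) cannot be relaxed to allow one common row. We have not optimized the constant $725$. We prove Theorem \ref{Theorem_form} in this section, Theorems \ref{Theorem_unique} and \ref{Theorem_generic} in Section \ref{Section_unique}, and Theorem \ref{Theorem_nonunique} in Section \ref{Section_examples}.

\subsection{Reduction to tables}

\begin{lemma}\label{Lemma_gB}
For $B\in\T$, the function $g_B$ is a permuton density with cell masses $B_{uv}$. It vanishes on the cells with $B_{uv}=0$. On each other closed cell it extends to a positive continuous function, which has the form \eqref{eq_rational} if $r\neq0$.
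\end{lemma}

\begin{proof}
Suppose that $\ang M=\theta\ang s$ with $0\le\theta\le1$. Then $e^{rM}=1-\theta+\theta e^{rs}$, and
$$
\frac{\partial M}{\partial s}=\frac{\theta e^{rs}}{1-\theta+\theta e^{rs}},\qquad
\frac{\partial^2M}{\partial s\,\partial\theta}=\frac{e^{rs}}{(1-\theta+\theta e^{rs})^2}>0.
$$
Apply this to \eqref{eq_Q}. On $[\y_{v-1},\y_v]$, the function $p_u$ is continuous and has integral $B_{uv}$. It is strictly positive if $B_{uv}>0$ and zero otherwise. Also $\sum_up_u=-Q_k'=1$.

It follows that $\theta_u$ increases from $0$ to $1$. Applying the same formulas to \eqref{eq_m}, we get
$$
g_B(x,y)=\frac{\theta_u'(y)\,e^{r(\x_u-x)}}{\bigl(1-\theta_u(y)+\theta_u(y)e^{r(\x_u-x)}\bigr)^2},\qquad
\int_0^1g_B\dd y=1,\qquad \int_{\x_{u-1}}^{\x_u}g_B\dd x=p_u(y).
$$
This gives all the claims except \eqref{eq_rational}. For that, note that on each row $\exp(r\int_0^yp_u)$ is a constant multiple of $e^{rQ_{u-1}}/e^{rQ_u}$. Hence $\theta_u$ is a fractional linear function of $e^{ry}$.
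\end{proof}

\begin{proposition}\label{Proposition_reduction}
Let $g$ be a permuton density with cell masses $B\in\T$. Then
$$
\En(g)\le K+F(B),\qquad K=\frac r2+1+\sum_uL(a_u)+\sum_vL(b_v),
$$
with equality if and only if $g=g_B$ almost everywhere.
\end{proposition}

\begin{proof}
We may assume that $g\ln g$ is integrable. Split the last integral in \eqref{eq_energy} as
$$
\sum_u\mathcal I_u+\sum_v\mathcal J_v+\inv(B).
$$
Here $\mathcal I_u$ accounts for pairs of points in column $u$, and $\mathcal J_v$ for pairs in row $v$ lying in different columns. In this proof $p_u$, $m$ and $Q_u$ are defined from $g$. We will see that equality forces them to satisfy \eqref{eq_Q} and \eqref{eq_m}.

\smallskip
{\bf Step 1: columns.} On the strip $\x_{u-1}<x<\x_u$, put
$$
p_u(y)=\int_{\x_{u-1}}^{\x_u}g\dd x,\qquad m(x,y)=\int_x^{\x_u}\!\!\int_0^yg,\qquad
\pi(x,y)=\frac{m_y\,e^{-rm}}{[\x_u-x]}.
$$
Since $m(x,1)=\x_u-x$, the function $\pi(x,\cdot)$ is a probability density. So is $g(x,\cdot)$, for almost every $x$. From $g=-\partial_xm_y$ we get $\int g\ln m_y\dd x=p_u\ln p_u-p_u$. Moreover $\iint gm=\mathcal I_u$ and $\iint g\ln[\x_u-x]=L(a_u)$. Therefore, integrating over the strip,
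\begin{equation}\label{eq_step1}
-\iint g\ln g-r\mathcal I_u=-\iint g\ln\frac g\pi-\int_0^1p_u\ln p_u\dd y+a_u+L(a_u).
\end{equation}
The relative entropy $\iint g\ln(g/\pi)$ is non-negative, and it vanishes exactly when $g=\pi$. After integration in $y$, this condition reads $-m_x=[m]/[\x_u-x]$. Equivalently, $\ang m/\ang{\x_u-x}$ does not depend on $x$, which is \eqref{eq_m}.

\smallskip
{\bf Step 2: rows.} For $\y_{v-1}<y<\y_v$, put
$$
Q_u(y)=\int_y^{\y_v}(p_1+\dots+p_u),\qquad
\pi_u(y)=\frac{[Q_u]-[Q_{u-1}]}{[\y_v-y]}=\frac{e^{-rQ_{u-1}}[Q_u-Q_{u-1}]}{[\y_v-y]}.
$$
Both $(p_u(y))_u$ and $(\pi_u(y))_u$ are probability vectors. Integrating over this row, we have $\int p_u\ln[Q_u-Q_{u-1}]=L(B_{uv})$ and $\sum_u\int p_uQ_{u-1}=\mathcal J_v$. Hence
\begin{equation}\label{eq_step2}
-\sum_u\int p_u\ln p_u-r\mathcal J_v=-\sum_u\int p_u\ln\frac{p_u}{\pi_u}+L(b_v)-\sum_uL(B_{uv}).
\end{equation}
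The relative entropy vanishes exactly when $-Q_u'=[Q_u]/[\y_v-y]$ for all $u$. As before, this is equivalent to \eqref{eq_Q}.

Adding \eqref{eq_step1} over $u$ and \eqref{eq_step2} over $v$ finishes the proof.
\end{proof}

\subsection{Critical tables and the Euler--Lagrange equations}

\begin{lemma}\label{Lemma_Y}
Let $I$ be convex. A positive table is critical if and only if, for each $2\times2$ block of adjacent cells of $\Omega$,
\begin{equation}\label{eq_Y}
\ang{B_{NW}}\,\ang{B_{SE}}=[B_{SW}]\,[B_{NE}].
\end{equation}
\end{lemma}

After a change of variables, \eqref{eq_Y} is the relation of Zamolodchikov's $Y$-system \cite{Zam}.

\begin{proof}
For a grid vertex, consider the elementary array equal to $+1$ on its SW and NE cells and to $-1$ on its NW and SE cells. Any move $\beta$ is a combination of elementary arrays. The coefficient at a vertex is, up to sign, the sum of $\beta$ over any one of the four quadrants at that vertex. If the vertex touches a zero of $I$, then one of these quadrants lies in a diagram, so the coefficient vanishes. Thus the elementary arrays supported in $\Omega$ span the moves.

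Along such an array, the derivative of $\inv$ is $-B_{NW}-B_{SE}$. So the derivative of $F$ is the logarithm of the ratio of the two sides of \eqref{eq_Y}.
\end{proof}

\begin{proposition}\label{Proposition_EL}
If $B\in\T$ is critical, then $g_B$ is a smooth solution. If $I$ is convex, every smooth solution is of this form.
\end{proposition}

\begin{proof}
Let $\nu$ be a bounded function supported in $\Omega$ with zero marginals, and let $\beta$ be the move formed by its cell masses. The function $\En(g_B+\eps\nu)$ is differentiable at $\eps=0$. It is at most $K+F(B+\eps\beta)$, with equality at $\eps=0$. Hence its derivative at $0$ vanishes. Take $\nu=\pm1$ on four small squares centered at the points $(x_i,y_j)$, and shrink the squares. This gives \eqref{eq_four_point}, by the computation in \cite[Proposition 3.11]{GK}.

Conversely, let $I$ be convex and let $g$ be a smooth solution. Cut a rectangle contained in $\Omega$ into four parts at an interior point $(x_0,y_0)$. We claim that the four masses satisfy \eqref{eq_Y}. By \eqref{eq_four_point}, on this rectangle
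$$
g=\lambda(x)\mu(y)e^{2rW},\qquad W(x,y)=\int_{x_0}^x\!\int_{y_0}^yg,
$$
with positive piecewise continuous $\lambda$ and $\mu$. In the variables $s=\int_{x_0}^x\lambda$ and $t=\int_{y_0}^y\mu$, we have $W_{st}=e^{2rW}$, and $W=0$ on the axes. By Gronwall's inequality this problem has at most one bounded solution, cf.\ \cite[Proposition 4.1]{GK}. Therefore $[W]=st$ where $rst<1$. As $W$ is bounded, this is the whole rectangle. Evaluating at the four corners and using $[-M]=-\ang M$ proves the claim.

By Lemma \ref{Lemma_Y}, the table $B$ of cell masses of $g$ is critical. Next, \eqref{eq_Y} determines four masses from their row and column sums, because the ratio of its two sides is then strictly increasing in the NW mass. Apply this to each row of $\Omega$, cut at $(\x_u,y)$, and then to each column of $\Omega$, cut at $(x,y)$. We find that $B$ determines the functions $Q_u$ and $m$ attached to $g$ in the proof of Proposition \ref{Proposition_reduction}. Hence it determines $g$, and so $g=g_B$.
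\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_form}]
The continuous function $F$ attains its maximum on $\T$. Proposition \ref{Proposition_reduction} then gives the first claim. Suppose that a maximizer $B$ is not positive, and let $B^+\in\T$ be positive. Since $L(t)=t\ln t+O(t)$ near $0$,
$$
F\bigl((1-\eps)B+\eps B^+\bigr)-F(B)=\eps\ln(1/\eps)\sum_{B_{uv}=0}B^+_{uv}+O(\eps).
$$
This is positive for small $\eps$, a contradiction. So $B$ is positive, and hence critical. The remaining claims follow from Lemma \ref{Lemma_gB} and Proposition \ref{Proposition_EL}.
\end{proof}

\section{Uniqueness of the maximizer}\label{Section_unique}

To prove Theorem \ref{Theorem_unique}, it suffices to show that $\T$ contains at most one critical table. The rest follows from Theorem \ref{Theorem_form}, Proposition \ref{Proposition_EL} and \eqref{eq_LD}.

In cases (a) and (b) we show that $F$ is strictly concave on the positive tables of $\T$. This is clear for $r=0$, so let $r\neq0$. For a move $\beta$, put
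$$
\Gamma(\beta)=\sum_{u,v,u',v'}\sgn(u'-u)\,\sgn(v'-v)\,\beta_{uv}\beta_{u'v'}.
$$
Since $\beta$ has zero margins, $\sum_{u\ne u',\,v\ne v'}\beta_{uv}\beta_{u'v'}=\sum\beta_{uv}^2$. Hence $4\,\inv(\beta)=\sum\beta_{uv}^2-\Gamma(\beta)$, and
\begin{equation}\label{eq_Hessian}
-\frac{\mathrm d^2}{\mathrm d\eps^2}F(B+\eps\beta)\Big|_{\eps=0}
=\sum\frac{\beta_{uv}^2}{\ang{B_{uv}}}+2r\,\inv(\beta)
=\sum\frac r2\coth\Bigl(\frac{rB_{uv}}2\Bigr)\beta_{uv}^2-\frac r2\,\Gamma(\beta).
\end{equation}
Sums involving $B_{uv}$ in a denominator or under $\coth$ run over the cells of $\Omega$.

\subsection{The case $|r|\le8$}
We have $\frac r2\coth(\frac{rt}2)>\frac1t$ for $t>0$. So case (a) follows from \eqref{eq_Hessian} and the next lemma.

\begin{lemma}
For every positive $B\in\T$ and every move $\beta$, we have $|\Gamma(\beta)|\le\frac14\sum\beta_{uv}^2/B_{uv}$.
\end{lemma}

\begin{proof}
Put $P_{uv}=\sum_{v'}\sgn(v-v')\beta_{uv'}$ and $R_{uv}=\sum_{u'}\sgn(u'-u)\beta_{u'v}$. Then $\Gamma=\sum P_{uv}R_{uv}$, $\sum_uP_{uv}=0$ and $\sum_vR_{uv}=0$. The averages $\bar P_u=\sum_vb_vP_{uv}$ and $\bar R_v=\sum_ua_uR_{uv}$ satisfy $\sum_u\bar P_u=0$ and $\sum_v\bar R_v=0$. Therefore
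\begin{equation}\label{eq_centered}
\Gamma=\sum_{u,v}(P_{uv}-\bar P_u)(R_{uv}-\bar R_v).
\end{equation}
Fix $u$ and let $n_u=\sum_v|\beta_{uv}|$. The positive and negative parts of column $u$ each have mass $n_u/2$. So any two partial sums $S_v=\sum_{v'\le v}\beta_{uv'}$ differ by at most $n_u/2$. Thus the numbers $P_{uv}=S_{v-1}+S_v$ lie in an interval of length $n_u$. Their variance under the probability vector $(b_v)$ is then at most $n_u^2/4$. By the Cauchy--Schwarz inequality, $n_u^2\le a_u\sum_v\beta_{uv}^2/B_{uv}$. Hence
$$
\sum_{u,v}\frac{b_v}{a_u}(P_{uv}-\bar P_u)^2\le\frac14\sum\frac{\beta_{uv}^2}{B_{uv}},
\quad\text{and likewise}\quad
\sum_{u,v}\frac{a_u}{b_v}(R_{uv}-\bar R_v)^2\le\frac14\sum\frac{\beta_{uv}^2}{B_{uv}}.
$$
Now apply the Cauchy--Schwarz inequality to \eqref{eq_centered}.
\end{proof}

\subsection{Small arrays}\label{Section_small}
We may assume $k,\ell\ge2$, since otherwise there are no non-zero moves. If $\omega^k=1$ and $\omega\ne1$, then
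$$
\sum_{u'=1}^k\sgn(u'-u)\,\omega^{u'}=-\frac{\omega+1}{\omega-1}\,\omega^u+\frac{2\omega}{\omega-1}.
$$
So the compression of the matrix $(\sgn(u'-u))$ to vectors with zero sum is diagonal in the Fourier basis. It commutes with cyclic shifts and has norm $\cot(\pi/k)$. The form $\Gamma$ is given by the tensor product of two such operators, so
$$
|\Gamma(\beta)|\le\cot\frac\pi k\,\cot\frac\pi\ell\,\sum\beta_{uv}^2 .
$$
If $\frac1k+\frac1\ell\ge\frac12$, the product of the cotangents is at most $1$. Since $\frac r2\coth(\frac{rt}2)>\frac{|r|}2$, the expression \eqref{eq_Hessian} is positive for $\beta\neq0$. This proves case (b).

\subsection{Convex arrays}
Here $F$ need not be concave. Case (c$'$) follows from (c) by reflection. After a transposition, we may assume in (c) that the two diagrams have no common column. So it remains to prove the following.

\begin{proposition}\label{Proposition_convex}
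Let $r>0$ and let $I$ be convex. Suppose that for some $s$ the SW diagram lies in the columns $u\le s$ and the NE diagram lies in the columns $u>s$. Then every critical table, of any total mass, is the unique maximizer of $F$ among the tables with its margins.
\end{proposition}

For non-negative vectors $c,d$ with sums $|c|,|d|$, put
$$
D(c,d)=\sum_v\bigl(L(c_v)+L(d_v)-L(c_v+d_v)\bigr)+r\sum_{v>v'}c_vd_{v'}-L(|c|)-L(|d|)+L(|c|+|d|).
$$

\begin{lemma}\label{Lemma_merge}
Let $r>0$, and fix $w=c+d$ and $|c|$. Then $D$ is a strictly convex function of $c$, and its minimum is $0$.
\end{lemma}

\begin{proof}
The function $L$ is strictly convex. The sum $\sum_{v>v'}c_v(w_{v'}-c_{v'})$ equals $\frac12\sum c_v^2$ plus an affine function of $c$. This gives strict convexity.

To find the minimum, we may discard the zero entries of $w$, assume $|c|,|d|>0$, and scale so that $|w|=1$. Compute the maximum of $\En$ over all permutons by Proposition \ref{Proposition_reduction} in two ways, using rows of heights $w_v$. With a single column, the only table is $w$. With two columns of widths $|c|$ and $|d|$, the tables are the pairs $(c,d)$. The value of $K+F$ in the first case, minus its value at $(c,d)$ in the second, is $D(c,d)$. The two maxima agree, so $\min D=0$.
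\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition_convex}]
We use induction on the number of cells in the NW and SE diagrams. In Steps 1 and 2 these diagrams are empty.

\smallskip
{\bf Step 1: a decomposition of $F$.} For $u\le s$, the ones in column $u$ form a segment $J_u$ reaching the top row, and $J_1\subset\dots\subset J_s$. Let $B$ be any table with the given margins, and write $B_u$ for its column $u$. Put
$$
w^u=B_u+\dots+B_s,\qquad w^{s+1}=0,\qquad z=w^1,\qquad Z_u=\sum_{v\in J_u}z_v,\qquad A_u=a_1+\dots+a_u.
$$
Let $D_u(B)=D(c,d)$, where $c$ and $d$ are the restrictions of $B_u$ and $w^{u+1}$ to $J_u$. In particular $D_s=0$.

The columns $1,\dots,u$ vanish outside $J_u$. So $|d|=Z_u-A_u$, and $w^{u+1}$ has mass $A_s-Z_u$ below $J_u$. The definition of $D$ now gives
\begin{multline*}
-\sum_vL(B_{uv})-r\sum_{v>v'}B_{uv}w^{u+1}_{v'}
=-D_u+\sum_v\bigl(L(w^{u+1}_v)-L(w^u_v)\bigr)\\
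+\int_{A_{u-1}}^{A_u}\ln[Z_u-t]\dd t-L(a_u)-ra_u(A_s-Z_u).
\end{multline*}
Sum over $u\le s$. The left side gives the terms of $F$ that involve only the first $s$ columns. On the right side, the sums over $v$ telescope to $-\sum_vL(z_v)$, which is strictly concave in $z$. The second line is concave in $z$, because $t\mapsto\ln[t]$ is concave.

After a rotation through $180^\circ$, the same computation applies to the columns $u>s$, whose row sums are $b_v-z_v$. It defines $D_u\ge0$ for these columns. The remaining terms of $F$ are $-r\sum_{v>v'}z_v(b_{v'}-z_{v'})$, which equals $-\frac r2\sum z_v^2$ plus an affine function of $z$. Altogether,
\begin{equation}\label{eq_decomposition}
F(B)=\Theta(z)-\sum_{u=1}^kD_u(B),\qquad D_u\ge0,\qquad \Theta\text{ strictly concave}.
\end{equation}
Each argument of $L$ in these formulas is a sum of entries of $B$. So all terms of \eqref{eq_decomposition} are smooth near a positive table.

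\smallskip
{\bf Step 2: critical tables.} Let $B$ be critical. We show that $D_u(B)=0$ for $u=s,s-1,\dots,1$ in turn. Let $u<s$ and suppose that $D_{u+1}(B)=0$. Take a vector with zero sum supported in $J_u$, add it to column $u$, and subtract it from column $u+1$. This is a move, since $J_u\subset J_{u+1}$. It preserves $z$ and $w^u$, and it changes only the terms $D_u$ and $D_{u+1}$ of \eqref{eq_decomposition}.

The derivative of $D_{u+1}$ along this move vanishes, because $D_{u+1}$ is at its minimum. So the derivative of $D_u$ vanishes as well. Lemma \ref{Lemma_merge} then gives $D_u(B)=0$. The columns $u>s$ are treated in the same way.

Every $D_u$ is now at its minimum, so the derivative of $\Theta(z)$ at $B$ vanishes along all moves. By concavity, any table $B'$ with the same margins satisfies
$$
F(B')\le\Theta(z')\le\Theta(z)=F(B).
$$
Equality forces $z'=z$ and $D_u(B')=0$ for all $u$. By Lemma \ref{Lemma_merge}, these conditions determine the columns $1,2,\dots,s$ one after another, and likewise the columns $k,k-1,\dots,s+1$. Hence $B'=B$.

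\smallskip
{\bf Step 3: filling a cell.} After a rotation, we may assume that the NW diagram is non-empty. Choose a cell $(u,v)$ in it such that $(u+1,v)$ and $(u,v-1)$ are not in it.

These two neighbors belong to $\Omega$. Indeed, a zero at $(u+1,v)$ would have type SW, and then column $u$ would contain no ones. Similarly, a zero at $(u,v-1)$ would have type NE, and row $v$ would contain no ones. The cell $(u+1,v-1)$ also belongs to $\Omega$. Otherwise it would have type SE, and $\Omega$ would be disconnected.

Let $\hat I$ be $I$ with the cell $(u,v)$ added. It is convex, and its SW and NE diagrams are those of $I$. It has exactly one new $2\times2$ block of ones, whose NW cell is $(u,v)$.

Let $B$ be critical for $I$. For $r>0$, the map $t\mapsto\ang t$ sends $(0,\infty)$ onto itself. So there is $t>0$ such that \eqref{eq_Y} holds on the new block when the new cell has mass $t$. For a table $B'$ with the margins of $B$, let $\hat B'$ be $B'$ with the entry $t$ inserted at $(u,v)$. By Lemma \ref{Lemma_Y}, $\hat B$ is critical for $\hat I$. By the induction hypothesis, $F(\hat B')<F(\hat B)$ whenever $B'\ne B$.

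Finally, $F(\hat B')=F(B')-L(t)-rtG_{uv}(B')$. The first two sums in \eqref{eq_G} vanish for $B'$, so $G_{uv}(B')$ depends only on the margins. Therefore $F(B')<F(B)$ whenever $B'\neq B$.
\end{proof}

This completes the proof of Theorem \ref{Theorem_unique}.

\subsection{Generic parameters}

\begin{proof}[Proof of Theorem \ref{Theorem_generic}]
By reflection and scaling, we may take $r=1$ and allow any total mass. Let $\rho$ be the linear map sending a real array supported on $I$ to its margins, and let $\tau$ be a linear right inverse of $\rho$ on its image. The parameter $\mathbf m$ ranges over the set of margins of positive tables, which is open in that image. Let $V(\mathbf m)$ be the maximum of $F$ over the tables with margins $\mathbf m$.

A maximizer $B$ for $\mathbf m$ is positive, so for small $\delta$
\begin{equation}\label{eq_support}
V(\mathbf m+\delta)\ge F(B+\tau\delta),\qquad\text{with equality at }\delta=0.
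\end{equation}
It follows that limits of maximizers are maximizers. So the maximizers for $\mathbf m$ in a compact set form a compact set of positive tables. Then \eqref{eq_support} shows that $V$ is locally Lipschitz, and hence differentiable almost everywhere.

At a point of differentiability, \eqref{eq_support} determines $\nabla F(B)$ on the image of $\tau$. Also, $\nabla F(B)$ vanishes on $\ker\rho$. Thus all maximizers have the same gradient. By \eqref{eq_G}, we have
$$
-\frac{\partial F}{\partial B_{uv}}=\Lambda_{uv}(B)+\sum_{u'>u}a_{u'}-\sum_{v'\ge v}b_{v'},
$$
where $\Lambda_{uv}(B)$ is $\ln\ang{B_{uv}}$ plus a linear function of the other entries $B_{u'v'}$ with $u'\le u$, $v'\ge v$. The map $\Lambda$ is triangular, so it is a diffeomorphism from the positive tables onto the space of all real arrays supported on $I$. Hence the gradient and the margins determine $B$. The maximizer is therefore unique for almost every $\mathbf m$.

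It remains to obtain an open set. The critical tables, with arbitrary margins, form the manifold $\Lambda^{-1}\bigl((\ker\rho)^\perp\bigr)$. Its dimension is the rank of $\rho$. A move is tangent to it exactly when it lies in the kernel of the form \eqref{eq_Hessian} on $\ker\rho$. Apply Sard's theorem to the restriction of $\rho$ to this manifold. For almost every $\mathbf m$, the form \eqref{eq_Hessian} is then non-degenerate at the unique maximizer $B$, and so it is positive definite. For margins close to such an $\mathbf m$, all maximizers lie in a small ball around $B$. In this ball $F$ is strictly concave along moves, so the maximizer is unique for these margins as well.
\end{proof}

\section{Examples with several maximizers}\label{Section_examples}

\subsection{Cyclic arrays}\label{Section_cyclic}

\begin{proof}[Proof of Theorem \ref{Theorem_nonunique}(1)]
By reflection, we may take $r>0$. Let $j\ge1$, $k=\ell=n=4j+1$ and $a_u=b_v=1/n$. Let $I_{uv}=1$ if and only if $v-u\equiv\pm j\pmod n$. Since $2j$ and $n$ are coprime, the cells of $\Omega$ link the rows and columns into a single cycle. So $\T$ consists of the tables
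$$
B(s)=\tfrac1{2n}I+s\beta,\qquad |s|\le\tfrac1{2n},\qquad \beta_{uv}=\mathbf 1_{v-u\equiv j}-\mathbf 1_{v-u\equiv-j}.
$$
By Section \ref{Section_small}, $\inv(\beta)$ is invariant under cyclic shifts of the rows. We may therefore compute it for the array $\mathbf 1_{v-u\equiv p}-\mathbf 1_{v=u}$, where $p=2j$. The shift by $p$ has $p(n-p)$ inversions. Its points form $(n-p)(p-1)+p(n-p-1)$ inversions with the diagonal points. Hence
$$
\inv(\beta)=n-p(n-p)=-\kappa,\qquad \kappa=\tfrac14(n^2-4n-1)>0.
$$
Transposition sends $B(s)$ to $B(-s)$, so $f(s)=F(B(s))$ is even. We have
$$
f''(s)=2r\kappa-\frac n{\ang{\frac1{2n}+s}}-\frac n{\ang{\frac1{2n}-s}}.
$$
The function $1/\ang t$ is strictly convex, so $f''$ is strictly decreasing for $s>0$. Also $f'(0)=0$, and $f'(s)\to-\infty$ as $s\to\frac1{2n}$. So $f$ has exactly two maximizers if $f''(0)>0$, and exactly one otherwise. The condition $f''(0)>0$ reads
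$$
r>r_n=2n\ln\frac{n^2-1}{n^2-4n-1}.
$$
Here $r_5=10\ln6$, and $r_n\to8$ as $n\to\infty$. So every $r>8$ exceeds some $r_n$.

The map $\sigma\mapsto\sigma^{-1}$ preserves the law of $\sigma$, and transposition exchanges the two maximizers. By \eqref{eq_LD}, each of them has limiting probability $1/2$.
\end{proof}

\begin{remark}
In this example, no four cells of $\Omega$ lie at the intersections of two rows and two columns. The proof of Proposition \ref{Proposition_EL} then shows that $g_B$ satisfies \eqref{eq_four_point} for every positive $B\in\T$. So for non-convex arrays the four-point relation alone does not single out the maximizer. One also needs the relations along longer cycles of cells, and these are contained in the definition of a critical table.
\end{remark}

\subsection{A convex $10\times15$ example}

\begin{proof}[Proof of Theorem \ref{Theorem_nonunique}(2)]
In this proof we multiply all masses by $32$ and use matrix coordinates $(i,j)$. The row $i=16-v$ is counted from the top, and $j=u$. The domain consists of the $78$ cells with $-6\le j-i\le1$. The form $\inv$ sums over pairs of cells with $i<i'$ and $j<j'$. The following table has the required margins; dots mark the zeros of $I$.
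$$
C=\left(\begin{smallmatrix}
1&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&0&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&0&0&0&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&0&0&0&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
1&0&0&0&0&1&\cdot&\cdot&\cdot&\cdot\\
1&0&0&0&0&0&1&\cdot&\cdot&\cdot\\
1&0&0&0&0&0&0&0&\cdot&\cdot\\
\cdot&1&1&1&1&1&1&1&1&\cdot\\
\cdot&\cdot&0&0&0&0&0&0&0&1\\
\cdot&\cdot&\cdot&1&0&0&0&0&0&1\\
\cdot&\cdot&\cdot&\cdot&1&0&0&0&0&1\\
\cdot&\cdot&\cdot&\cdot&\cdot&1&0&0&0&1\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&0&0&0&1\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&0&1\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&1
\end{smallmatrix}\right)
$$
The SW and NE diagrams share only row $8$. The support of $C$ connects all rows and columns. So a small mass added to every allowed cell can be compensated along a spanning tree, and the data is non-degenerate. Both the data and $C$ are invariant under rotation through $180^\circ$. We will show that no maximizer is.

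\smallskip
{\bf Step 1: a family of moves.} Take $\xi,\eta\in\mathbb R^7$ with zero sums, and set $\xi_8=\eta_0=0$. Define a move $\beta=\beta(\xi,\eta)$ whose only non-zero entries are
\begin{gather*}
\beta_{i,1}=\xi_i,\quad \beta_{i,i+1}=-\xi_i,\quad \beta_{8+i,10}=\eta_i,\quad \beta_{8+i,i+2}=-\eta_i\qquad(1\le i\le7),\\
\beta_{8,i+1}=\xi_i+\eta_{i-1}\qquad(1\le i\le8).
\end{gather*}
We claim that
\begin{equation}\label{eq_Phi}
\inv(C+\beta)-\inv(C)=\Phi(\xi,\eta):=\frac12\sum\xi_i^2+\frac12\sum\eta_i^2-\sum_{i\le i'}\xi_i\eta_{i'}.
\end{equation}

The linear part of the left side is $\sum\beta_{ij}G_{ij}(C)$. In it, the coefficient of $\xi_i$ is $G_{i,1}-G_{i,i+1}+G_{8,i+1}$. Let $n_i=\sum_{t<i}C_{t,t+1}$. The rows $9,\dots,15$ of $C$ have total mass $12$; let $n_i'$ be the part of it in the columns $j\le i+1$. Then
$$
G_{i,1}-G_{i,i+1}=(i+n_i')-(i-1+n_i),\qquad G_{8,i+1}=(7+n_i)+(12-n_i').
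$$
So the coefficient is $20$ for every $i$. By symmetry the same holds for $\eta_i$. As $\xi$ and $\eta$ have zero sums, the linear part vanishes.

For the quadratic part, call the cells $(i,i+1)$, $i\le7$, the upper diagonal, and the cells $(8+i,i+2)$ the lower diagonal. The pairs within rows $1,\dots,7$ cancel, and so do the pairs within rows $9,\dots,15$. The other pairs involving column $1$ or column $10$ contribute $0$, because $\xi$ and $\eta$ have zero sums. With $S=\sum_{i\le i'}\xi_i\eta_{i'}$, three contributions remain:
\begin{itemize}
\item the upper diagonal with row $8$ gives $-\sum_{i<i'}\xi_i\xi_{i'}-S$;
\item row $8$ with the lower diagonal gives $-\sum_{i<i'}\eta_i\eta_{i'}-S$;
\item the upper diagonal with the lower diagonal gives $S$.
\end{itemize}
Their sum is $\Phi$, which proves \eqref{eq_Phi}.

\smallskip
{\bf Step 2: a table with fewer inversions.} Take
$$
\xi=(2,2,0,-1,-2,-1,0),\qquad \eta=(0,1,2,1,0,-2,-2).
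$$
Then $\Phi=7+7-15=-1$. The entries of $\beta$ are at most $2$ in absolute value. They vanish wherever $C$ does, since $\xi_3=\xi_7=\eta_1=\eta_5=0$. So $C^*=C+\frac12\beta$ is a table, and $\inv(C^*)=\inv(C)-\frac14$.

\smallskip
{\bf Step 3: symmetric tables.} Let $B$ be any table with the margins of $C$. For $1\le i\le7$, put
$$
\xi_i=C_{i,i+1}-\sum_{t\le7}B_{t,i+1},\qquad \eta_i=C_{8+i,i+2}-\sum_{t\ge9}B_{t,i+2}.
$$
Both vectors have zero sum, because column $1$ lies within the top seven rows and column $10$ within the bottom seven. The array $\tilde B=C+\beta(\xi,\eta)$ may have negative entries. It has the same row sums as $B$. It also has the same column sums as $B$ in each of three parts: rows $1,\dots,7$, row $8$, and rows $9,\dots,15$. So pairs of cells from different parts contribute equally to $\inv(B)$ and $\inv(\tilde B)$.

In the top part, each cell of row $i$ forms an inversion with each cell of a column $j>i+1$. The total contribution of these pairs depends only on the row and column sums of the part. In $\tilde B$ no other pairs within this part contribute, while in $B$ the other pairs contribute a non-negative amount. The bottom part is symmetric. Hence
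$$
\inv(B)\ge\inv(\tilde B)=\inv(C)+\Phi(\xi,\eta).
$$

Now let $B$ be invariant under the rotation. Then $\eta_i=\xi_{8-i}$. Using $\sum\xi_i=0$ to eliminate $\xi_4$, we get
\begin{align*}
\Phi&=\sum\xi_i^2-\sum_{i+i'\le8}\xi_i\xi_{i'}\\
&=\xi_1^2+\xi_5^2+(\xi_2+\xi_7)^2+(\xi_3+\xi_6)^2+(\xi_1+\xi_2+\xi_3)^2+2\xi_3\xi_7.
\end{align*}
Since $C_{3,4}=C_{7,8}=0$, we have $\xi_3\le0$ and $\xi_7\le0$. So $\Phi\ge0$. Thus every symmetric table satisfies $\inv(B)\ge\inv(C)$.

\smallskip
{\bf Step 4: the entropy.} For $r>0$,
$$
0\le-L(t)-t\ln r=-\frac1r\int_0^{rt}\ln(1-e^{-s})\dd s\le\frac{\pi^2}{6r}.
$$
Summing over the $78$ cells, we see that every symmetric table $B$ satisfies
$$
F(C^*/32)-F(B/32)\ge\frac r{4\cdot32^2}-\frac{13\pi^2}r.
$$
The right side is positive for $r\ge725$. By Theorem \ref{Theorem_form}, no maximizer of $\En$ is then invariant under the rotation. The rotation preserves the set of maximizers, so there are at least two of them.

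The law of the permuton of $\sigma$ is also invariant under the rotation. By \eqref{eq_LD}, a deterministic limit would therefore be an invariant maximizer. So no deterministic limit exists.
\end{proof}

\end{document}
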